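\documentclass[prl,aps,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Non-perturbative Crossover Through the Upper Critical Field in Type--II Superconductors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Landau quantization gives a clean superconductor a tail of residual superconductivity above $H_{c2}$, previously calculated for pairing too weak to mix Landau levels. Here we include the mixing to all orders, for many filled levels and a Fermi surface with a generic weak warping. We obtain the low energy spectrum and the non-perturbative part of the free energy in closed form. Together with the conventional Gor'kov terms, they give a gap equation that joins the square-root law below $H_{c2}$ to the tail above it.
\end{abstract}

\maketitle

At zero temperature the Gor'kov expansion for a clean type-II superconductor \cite{gorkov} diverges once Landau quantization is kept \cite{gruenberg}. Bahcall \cite{bahcall} traced the divergence to non-analytic terms in the energy, of the form $-\phi$ in two dimensions and $\phi^2\ln\phi$ in three, where $\phi$ is the magnitude of the order parameter. These terms produce a tail of superconductivity above $H_{c2}$. His calculation assumes that $\phi$ is small compared with the cyclotron energy $\hbar\omega_H$, and other analytic solutions for the vortex lattice also neglect the mixing of Landau levels or expand in it \cite{akera}. Beyond this limit there are low-order expansions at finite temperature \cite{bruun,zhuravlev}, approximations in which the pairing is averaged or taken to be random \cite{maki,bahcall2}, and numerical solutions \cite{norman}. With $N$ filled levels, however, the tail meets the conventional transition at $\phi\sim N^{1/4}\hbar\omega_H$, where neighboring levels are strongly mixed. In this paper we solve that regime for large $N$. We find the full functions whose leading small-$\phi$ behavior is given by Bahcall's terms, and use them to follow the order parameter through the transition.

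We begin in two dimensions, with $\hbar\omega_H=k_B=1$ and $E_F=N+\frac12+\mu$, $0\le\mu<1$. Landau level $N+n$ then has energy $n-\mu$. The order parameter is $\phi f({\bf r})$, where $f$ is a lowest Landau level Abrikosov lattice of any fixed shape, with unit mean square. The magnetic crystal momentum $k$ is conserved, and the mean-field Hamiltonian separates into blocks
\begin{equation}
\label{block}
{\cal H}_k=\begin{bmatrix}\varepsilon+w&V\\ V^\dagger&-\varepsilon-w^T\end{bmatrix},
\qquad \varepsilon={\rm diag}(n-\mu),
\end{equation}
where $w$ is a warping term defined below. The pairing matrix is \cite{akera,norman}
\begin{equation}
\label{pair}
V_{nm}=\phi\left[2^{-2N-n-m-1}\binom{2N+n+m}{N+n}\right]^{1/2}Z_{n+m}(k),
\end{equation}
with a sign $(-1)^m$ absorbed in the hole states. The binomial factor puts the center of mass of the pair in its lowest level. The relative motion gives $Z_j=Z[\psi_{2N+j}]$, where $\psi_s$ is the $s$th oscillator function and
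\begin{equation}
\label{zak}
Z[\psi](k)=\sqrt b\sum_{l=-\infty}^{\infty}e^{i\kappa l+i\pi\tau l^2}\psi(u+bl).
\end{equation}
The real numbers $b$ and $\tau$ specify the lattice, and $k=(u,\kappa)$ ranges over $[0,b)\times[0,2\pi)$. Brackets $\langle\cdots\rangle$ will denote the average over $k$. A cutoff on the pairing changes nothing below if it exceeds $L=\sqrt N\ln N$.

The warping adds a smooth function $w(\theta)$ to the band energy at angle $\theta$ on the Fermi circle, so that $w_{nn'}$ is its $(n-n')$th Fourier coefficient. We write
\begin{equation}
\label{warp}
w(\theta)=W\sum_{q\ge1}\left(\xi_q\cos2q\theta+\xi_q'\sin2q\theta\right).
\end{equation}
By a generic warping we mean that the $\xi_q,\xi_q'$ are independent random numbers, each with a probability density, decaying fast enough for $w$ to be smooth, and that $W\to\infty$ after $N\to\infty$. The relative distortion of the Fermi circle, $w/2N$, therefore vanishes. We hold fixed the scaled pairing strength
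\begin{equation}
t=2\pi^{3/2}\phi^2/\sqrt N ,
\end{equation}
which may have any size. The regime of Ref.~\cite{bahcall} lies at $t\to0$.

Our first result holds for every fixed $w$, including $w=0$, and uniformly in $k$. In any fixed energy window, the eigenvalues of ${\cal H}_k$ agree to within $O(N^{-1/4}\ln^3N)$ with two ladders,
\begin{equation}
\label{ladder}
E=n\pm\vartheta(k)/2\pi,\qquad n\ \text{an integer}.
\end{equation}
The angle $\vartheta\in[0,\pi]$ describes the rotation between electron and hole in one cyclotron period. Our second result is its distribution. For a generic warping and $J=0,\frac12,1,\ldots$,
\begin{equation}
\label{law}
\left\langle\frac{\sin(2J+1)\vartheta}{\sin\vartheta}\right\rangle\ \to\ X_J\equiv\sum_{m=-J}^{J}\cos(4\pi\mu m)\,e^{-t[J(J+1)-m^2]},
\end{equation}
with convergence in probability over $w$. It follows that Landau quantization contributes to the free energy, per Landau orbital, the term
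\begin{equation}
\label{gq}
G_q=\sum_{p\ge1}\frac{X_{p/2}-X_{p/2-1}}{2\pi^2p^2}\,{\cal T}_p,
\qquad {\cal T}_p=\frac{2\pi^2pT}{\sinh2\pi^2pT},
\end{equation}
where $X_{-1/2}=0$. We derive these results before turning to the tail. The sign $\lesssim$ hides constants that may depend on $t$, $w$ and the lattice, and ``negligible'' means smaller than any power of $1/N$.

The first step replaces ${\cal H}_k$ by an equation on the cyclotron orbit. Define
\begin{equation}
P_A(j)=\left[\frac{A^jA!}{(A+j)!}\right]^{1/2},\qquad p_j=P_{2N}(j),\qquad
g^2=\frac{\phi^2}{2^{2N+1}}\binom{2N}{N},
\end{equation}
so that $4\pi^2g^2\to t$, and let
\begin{equation}
\label{delta}
\Delta(\theta)=g\sum_{|j|\le L}p_jZ_je^{ij\theta}.
\end{equation}
Without the restriction on $j$, this is a factor of modulus $\phi[1+o(1)]$ times the transform (\ref{zak}) of the coherent state with amplitude $\sqrt{2N}e^{i\theta}$. The transform of any coherent state is a sum of displaced Gaussians, and is bounded by a constant. Taking Fourier coefficients in $\theta$ at a suitable amplitude gives $|Z_j|\lesssim(2N+j+1)^{1/4}$. The terms omitted from Eq.~(\ref{delta}) are therefore negligible, and $|\Delta|\lesssim\phi$. We also have $\|V\|\le\phi\max|f|$.

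Now consider, with periodic boundary conditions,
\begin{equation}
\label{ring}
{\cal H}'=-i\partial_\theta+{\cal V}(\theta),\qquad
{\cal V}=\begin{bmatrix}w-\mu&\Delta\\ \Delta^*&\mu-w\end{bmatrix}.
\end{equation}
The solution of $\partial_\theta U=-i{\cal V}U$ with $U(0)=1$ lies in $SU(2)$. Let $e^{\pm i\vartheta}$ be the eigenvalues of $M=U(2\pi)$. The eigenfunctions of ${\cal H}'$ are $e^{iE\theta}U(\theta)$ times a constant spinor, so its spectrum is exactly Eq.~(\ref{ladder}). In the basis $e^{in\theta}$ for electrons and $e^{-im\theta}$ for holes, ${\cal H}'$ has the form (\ref{block}), with pairing matrix $V'_{nm}=gp_{n+m}Z_{n+m}$ for $|n+m|\le L$ and zero otherwise.

To compare the two operators, extend ${\cal H}_k$ by uncoupled levels with $n<-N$. The resolvents at energy $i$ obey ${\cal G}-{\cal G}'={\cal G}({\cal H}_k-{\cal H}'){\cal G}'$. Since the pairing has norm $\lesssim N^{1/4}$, multiplying either resolvent by the level index gives an operator of norm $\lesssim N^{1/4}$. Call an index low if its magnitude is at most $L_0=\sqrt N/\ln N$. The entries of ${\cal H}_k-{\cal H}'$ fall into three groups.

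1) If neither index is low, each resolvent supplies a factor $N^{1/4}/L_0$. The contribution is $\lesssim N^{3/4}/L_0^2=N^{-1/4}\ln^2N$.

2) If one index is low and the other exceeds $L/2$ in magnitude, the contribution is negligible. This follows from the decay of the binomial factor, of $p_j$, and of the Fourier coefficients of $w$.

3) Otherwise we may suppose $|n|\le L_0$ and $|m|\le L/2$. Here $V_{nm}=V'_{nm}B(n,m)$, with $B=P_N(n)P_N(m)/P_{2N}(n+m)^2$. Stirling's formula gives $\ln B=nm/2N+O(L^3/N^2)$, even for complex $|n|\le2L_0$, $|m|\le L$. Hence
\begin{equation}
B-1=\frac{nm}{N}\,B_1+\frac{L^3}{N^2}\,B_2 ,
\end{equation}
with $B_1$ and $B_2$ analytic and bounded on that larger domain. Each monomial in their Taylor series acts by diagonal matrices on the left and right. By Cauchy's estimates, multiplying entries by $B_1$ or $B_2$ thus increases a norm by at most a constant factor. The factor $nm$ is absorbed by the two resolvents, and the contribution is $\lesssim N^{3/4}/N+N^{1/4}L^3/N^2$.

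Altogether $\|{\cal G}-{\cal G}'\|\lesssim\delta_N\equiv N^{-1/4}\ln^3N$. The same bound then holds at a real energy in the middle of the wider gap between the ladders. The min-max principle, applied to the resolvents at that energy, proves Eq.~(\ref{ladder}). It also shows that ${\cal H}_k$ has $\lesssim1+E$ levels in $[-E,E]$ for $E$ up to a small multiple of $1/\delta_N$. At larger $E$ there are $\lesssim E+\phi\lesssim E^2$. We may therefore use Eq.~(\ref{ladder}) to sum any continuous, exponentially decaying function over the spectrum.

The second step is to find the moments of the $Z_j$ with $|j|\le L$. Poisson summation in Eq.~(\ref{zak}) gives
\begin{equation}
\label{poisson}
Z_jZ_{j'}^*=\sum_{\lambda}e_\lambda(k)\,d_{jj'}(\lambda),\qquad
d_{jj'}(\lambda)=\big(\psi_{2N+j'},\,e^{\lambda a^\dagger-\lambda^*a}\,\psi_{2N+j}\big).
\end{equation}
Here $a$ is the oscillator lowering operator, $\lambda$ runs over a lattice in the complex plane with cell area $\pi$, the $e_\lambda$ are orthonormal, and $e_0=1$. Thus $\langle Z_jZ_{j'}^*\rangle=\delta_{jj'}$, and covariances of such products are sums over $\lambda\ne0$.

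With $r=|\lambda|$ and $\nu=j'-j$, we have $d_{jj'}=e^{i\nu\arg\lambda}y(r)/\sqrt r$. The Laguerre function $y$ obeys
\begin{equation}
y''+\Big(R^2-r^2-\frac{\nu^2-\frac14}{r^2}\Big)y=0,\qquad \int_0^\infty y^2\,dr=\tfrac12 ,
\end{equation}
where $R^2=2(4N+j+j'+1)\approx8N$. The inner turning point lies below $\ln N$. The uniform WKB approximation \cite{olver} gives $|d|^2\lesssim R^{-2/3}$ at nonzero lattice points with $r\le2\ln N$, and $|d|^2\lesssim1/(r\sqrt{R^2-r^2})$ from there to $R-1$. Further out, $|d|^2\lesssim R^{-4/3}$ and decays exponentially. A ring of unit width contains $O(r)$ lattice points, so
\begin{equation}
\label{shells}
\sum_{0<r\le2\ln N}|d|^2\lesssim R^{-2/3}\ln^2N,\qquad
\sum_{\rho<r\le2\rho}|d|^2\lesssim\frac{\rho}{R}\quad(\rho\ge2\ln N),
\end{equation}
and the region $r>(1-\delta)R$ contributes $O(\sqrt\delta)+o(1)$.

For fixed indices, these estimates lead to Wick's theorem at fourth order:
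\begin{equation}
\label{wick}
\langle Z_jZ_{j'}^*Z_l^*Z_{l'}\rangle\to\delta_{jj'}\delta_{ll'}+\delta_{jl}\delta_{j'l'} .
\end{equation}
The first term comes from $\lambda=0$. The second equals $\int d_{jj'}d_{ll'}^*\,d^2\lambda/\pi$, so we must show that the remaining lattice sum may be replaced by this integral. (The corresponding split of the quartic free energy was noted in Ref.~\cite{zhuravlev}.) Only $\delta R<r<(1-\delta)R$ matters. There $d$ is, to leading order, $1/R$ times a smooth function of $\lambda/R$ times the cosine of $R^2F(r/R)$ plus a smooth phase, with $F'(x)=\sqrt{1-x^2}$. A product of two such terms has a slow part, which gives a Riemann sum, and a fast part with phase $2R^2F$, whose integral tends to zero. Since $F$ is analytic and $F'''\ne0$, the fast phase has a third derivative of order $1/R$ along lattice rows, outside a set of arbitrarily small relative area. By van der Corput's test, a row of $O(R)$ unimodular terms with such a phase sums to $O(R^{5/6})$ \cite{titchmarsh}. The fast sum therefore also tends to zero, which proves Eq.~(\ref{wick}).

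We also need a bound that is uniform in the indices. Let the weights $|c_j|\le1$ have bounded total variation and be supported on $O(\Lambda)$ consecutive indices, with $1\le\Lambda\lesssim L$. Then
\begin{equation}
\label{var}
{\rm Var}\sum_jc_jZ_jZ_{j-\nu}^*=\sum_{\lambda\ne0}|S(\lambda)|^2\lesssim\Lambda^{7/5},
\qquad S=\sum_jc_j\,d_{j,j-\nu}.
\end{equation}
For $r\le\max(R/\Lambda,2\ln N)$, the triangle inequality and Eq.~(\ref{shells}) bound the sum by a multiple of $\Lambda+\Lambda^2R^{-2/3}\ln^2N\lesssim\Lambda^{7/5}$. For larger $r$ we use the fact that the commutator of $a$ with the displacement operator is $\lambda$ times that operator. This gives
\begin{equation}
\lambda S=\sum_j\Big[c_j\sqrt{2N+j-\nu+1}-c_{j+1}\sqrt{2N+j+1}\,\Big]d_{j,j-\nu+1}.
\end{equation}
The absolute values of the coefficients add to $\lesssim R+\Lambda L/R\lesssim R\Lambda^{1/5}$. A shell $\rho<r\le2\rho$ then contributes $\lesssim\Lambda^{2/5}R/\rho$, and summing the shells proves Eq.~(\ref{var}).

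The third step shows that $\vartheta$ depends, to any given accuracy, on only finitely many Fourier components. Rotating by $e^{i\alpha\sigma_z/2}$, with $\partial_\theta\alpha=2w$, removes $w$ from Eq.~(\ref{ring}) without changing $\vartheta$. It replaces $\Delta$ by $e^{i\alpha}\Delta=\sum_ja_je^{ij\theta}$. The $a_j$ are the convolution of $gp_jZ_j$ with the rapidly decaying Fourier coefficients of a unimodular function. Equations~(\ref{wick}) and (\ref{var}) therefore hold for $a_j/g$ as well. Moreover $p_j^2$ changes by $O(N^{-1/2})$ per step and is even in $j$ to the same accuracy, so $\langle a_ja_{j'}^*\rangle=g^2p_j^2\delta_{jj'}+O(N^{-1/2})$.

Let ${\cal V}_1,U_1$ and ${\cal V}_2,U_2$ be the potentials and solutions obtained by keeping $|j|\le\Lambda$ and $|j|\le2\Lambda$, and call the results of one period $M_\Lambda$ and $M_{2\Lambda}$. For any matrix function $I$,
\begin{equation}
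\label{parts}
\partial_\theta(U_1^\dagger IU_2)=U_1^\dagger(\partial_\theta I+i{\cal V}_1I-iI{\cal V}_2)U_2 .
\end{equation}
Write ${\cal V}_2-{\cal V}_1=\partial_\theta I_1$ and $\Pi\equiv i({\cal V}_1I_1-I_1{\cal V}_2)=\Pi_<+\partial_\theta I_2$. Here $I_1$ and $I_2$ are periodic with zero mean, and $\Pi_<$ contains the frequencies $|\nu|\le\Lambda^{1/2}$. Integrating Eq.~(\ref{parts}) with $I=1,I_1,I_2$ in turn, and using unitarity, gives
\begin{equation}
\label{double}
\|M_{2\Lambda}-M_\Lambda\|\lesssim\|I_1(0)\|+\|I_2(0)\|+\|\Pi_<\|_2+\|I_2\|_2\big(\|{\cal V}_1\|_2+\|{\cal V}_2\|_2\big),
\end{equation}
where $\|\cdot\|_2$ is the root mean square over $\theta$.

Up to conjugation, each Fourier coefficient $\Pi_\nu$ consists of a term $\mu a_\nu/\nu$ with $|\nu|>\Lambda$, and sums of $a_ja_{j-\nu}^*/j$ over intervals within $\Lambda<|j|\le2\Lambda$. The sums have mean $O(N^{-1/2})$, because $j$ and $-j$ cancel at $\nu=0$. Equation~(\ref{var}) then gives $\langle\|\Pi_\nu\|^2\rangle\lesssim\Lambda^{-3/5}$. The averages of the four terms in Eq.~(\ref{double}) are accordingly bounded by multiples of $\Lambda^{-1/2}$, $\Lambda^{-3/10}\ln(2\Lambda)$, $\Lambda^{-1/20}$ and $\Lambda^{-11/20}\Lambda^{1/2}$. We double the cutoff until it passes $2L$, where the $a_j$ become negligible, and find
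\begin{equation}
\label{uv}
\limsup_{N\to\infty}\,\langle\|M-M_\Lambda\|\rangle\le C\Lambda^{-1/20}.
\end{equation}
The constant $C$ does not depend on $w$. Indeed, the bound just proved allows the limit to be taken one doubling at a time, and the limiting variances are fixed by Eq.~(\ref{wick}), which does not involve $w$.

The fourth step shows that, for a generic warping, any finite set of the $a_j/g$ become independent standard complex Gaussians. As in Bourgain's treatment of random waves \cite{bourgain}, we give independent phases to arcs of the circle. For a function $v(\theta)$, let $Z\{v\}=(2\pi g)^{-1}\int v\Delta\,d\theta$. Then $\langle|Z\{v\}|^2\rangle\le\|v\|_2^2$ for every $N$, so $v$ may be approximated freely in mean square. A finite linear combination of the $a_j/g$ is $Z\{e^{i\alpha}v\}$, with $v$ a trigonometric polynomial.

Divide the circle into $K$ equal pairs of opposite arcs, with indicator functions $1_c$, and take the integration constant in $\alpha$ to be uniformly random. Adding a fixed trigonometric polynomial of period $\pi$ to $\alpha$ shifts finitely many $\xi_q,\xi_q'$ by $O(1/W)$. Since these have densities, their distribution changes by $o(1)$ in total variation as $W\to\infty$. Such polynomials approximate the $1_c$ in mean square. We may therefore add $\sum_c\eta_c1_c$ to $\alpha$, with independent uniform phases $\eta_c$. The linear combination becomes $\sum_ce^{i\eta_c}Y_c$, where $Y_c=Z\{1_ce^{i\alpha}v\}$, and averaging over the $\eta_c$ gives the characteristic function $\prod_cJ_0(|Y_c|)$.

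The functions $1_ce^{i\alpha}v$ are orthogonal, with squared norms $O(1/K)$. Approximate them by polynomials and apply Eq.~(\ref{wick}). The sum $\sum_c|Y_c|^2$ then has mean $\|v\|_2^2$ and variance $O(1/K)$, while $\sum_c\langle|Y_c|^4\rangle=O(1/K)$. As $K\to\infty$ the product tends to $\exp(-\|v\|_2^2/4)$, the Gaussian value. The argument applies jointly to two independent momenta $k,k'$ with the same $w$, since the cross term $\sum_cY_c(k)Y_c^*(k')$ has mean square $O(1/K)$. The two limiting Gaussian sets are independent, so the variance over $w$ of any bounded continuous zone average vanishes.

By Eq.~(\ref{uv}), we may now take Gaussian $a_j$ and let $\Lambda\to\infty$ last. The pairing potential is then the Fourier partial sum of a complex white noise of strength $2\pi g^2$. Solutions of linear equations driven by such sums converge to the Stratonovich solution \cite{friz}. In the spin-$J$ representation its average obeys
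\begin{equation}
\partial_\theta\langle U\rangle=\big[2i\mu J_z-2\pi g^2(J_x^2+J_y^2)\big]\langle U\rangle .
\end{equation}
The generator is diagonal in $J_z$, and the trace at $\theta=2\pi$ is Eq.~(\ref{law}). A random walk of the same kind, caused by disorder, describes Andreev reflection along a quantum Hall edge \cite{kurilovich}. As a check on the normalization, $X_{1/2}$ contains $e^{-t/2}$, the damping factor of Maki and Stephen \cite{maki}.

Poisson summation of Eq.~(\ref{ladder}) gives the quasiparticle density of states, relative to its zero-field value:
\begin{equation}
\label{dos}
\frac{\rho(E)}{\rho_0}=1+\sum_{p\ge1}(X_{p/2}-X_{p/2-1})\cos2\pi pE .
\end{equation}
At fixed $\phi$, the temperature dependence of the free energy $G$ comes from summing $-T\ln(1+e^{-|E|/T})$ over the levels of ${\cal H}_k$. This function decays exponentially, and its integral against $\cos2\pi pE$ is $-(1-{\cal T}_p)/4\pi^2p^2$. For any fixed $T\ge0$ and $T_1$ we therefore have
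\begin{equation}
\label{split}
G(T)-G(T_1)\to G_q(T)-G_q(T_1)-\frac{\pi^2}{3}(T^2-T_1^2),
\end{equation}
which is the precise meaning of Eq.~(\ref{gq}).

For $T_1\gg1$, $G_q(T_1)$ is exponentially small and Landau quantization is washed out. We use the conventional Gor'kov expansion \cite{gorkov} for $G(T_1)$. This is the one physical ingredient that we take from standard theory and do not derive; Eqs.~(\ref{ladder}), (\ref{law}), (\ref{dos}) and (\ref{split}) do not depend on it. The zero-field gap is of order $\sqrt N\gg T_1$, so the coefficients have their low temperature values. The quadratic term is $\frac12\phi^2\ln(H/H_{c2}^0)$, with $H_{c2}^0$ the conventional critical field. The quartic term is of order $\phi^4/N$, and higher terms drop out in our limit. Apart from terms independent of $\phi$,
\begin{equation}
\label{total}
G=\frac{ht+\frac12\beta t^2}{8\pi^2}+G_q,\qquad h=2\sqrt{\pi N}\,\ln\frac{H}{H_{c2}^0},
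\end{equation}
where $\beta$ is the conventional quartic coefficient. It is of order unity, and positive for a second order transition.

In a strictly two-dimensional system, Eq.~(\ref{total}) gives the energy at every filling. At $T=0$, Eq.~(\ref{gq}) is the average of $y^2-y+\frac16$ with $y=\vartheta/2\pi$. When the Fermi energy lies on a Landau level and $t$ is small, $\vartheta\simeq\sqrt t\,|Z|$ with $Z$ a standard complex Gaussian. The energy change is then $-\sqrt{t/16\pi}\approx-0.47\,\phi/N^{1/4}$, which has the linear form found in Ref.~\cite{bahcall}.

The crossover is simplest in a layered material whose interlayer bandwidth lies well between $\hbar\omega_H$ and $E_F$. The momentum along the field then samples $\mu$ uniformly at fixed $t$. Our estimates are uniform in $\mu$, so we may average Eq.~(\ref{law}), and only $m=0$ survives. At $T=0$,
\begin{equation}
\label{gbar}
\overline G_q(t)=\frac1{8\pi^2}\sum_{l\ge1}\frac{2l+1}{l^2(l+1)^2}\Big[e^{-l(l+1)t}-1\Big].
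\end{equation}
Minimizing Eq.~(\ref{total}) gives the gap equation
\begin{equation}
\label{gap}
h+\beta t=\sum_{l\ge1}\frac{2l+1}{l(l+1)}\,e^{-l(l+1)t}.
\end{equation}
The right side falls monotonically from infinity to zero. There is thus exactly one solution at each $h$, and it is analytic in $h$: the transition is replaced by a crossover of relative width $N^{-1/2}$ in field.

For $-h\gg1$ we recover the square-root law, $t\simeq-h/\beta$. The energy there lies below its conventional value by $\hbar\omega_H/8\pi^2$ per orbital, whatever the lattice. At small $t$ we use the partial sums of $(2l+1)/l(l+1)$, which are $2\ln l+2\gamma-1+o(1)$, with $\gamma$ Euler's constant. Summation by parts shows that the right side of Eq.~(\ref{gap}) approaches $-\ln t+\gamma-1$. Hence $\overline G_q\simeq t(\ln t-\gamma)/8\pi^2$, and the tail is $t\simeq e^{\gamma-1-h}$.

For a spherical Fermi surface, the slice at polar angle $\Theta$ has $N\sin^2\Theta$ filled levels, so $t$ becomes $t/\sin\Theta$. We omit small polar caps and let them shrink after the other limits. With $\rho_0$ the density of states per spin, the non-perturbative energy density is
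\begin{equation}
\rho_0\int_0^{\pi/2}\!d\Theta\,\sin\Theta\;\overline G_q\Big(\frac t{\sin\Theta}\Big)\ \simeq\ \frac{\rho_0\,t}{16\pi}\,(\ln2t-\gamma),
\end{equation}
where the last form holds at small $t$. The coefficient of $\phi^2\ln\phi$ is $\rho_0\sqrt{\pi/16N}$. This is Bahcall's value if his density of states counts both spins. We now also have the constant under the logarithm, which fixes the size of the tail. Far enough above $H_{c2}^0$ for the quartic term to be dropped,
\begin{equation}
\phi\simeq\frac{e^{(\gamma-1)/2}}{2\pi^{3/4}}\,N^{1/4}\hbar\omega_H\,e^{-h/\pi}
\approx0.17\,N^{1/4}\hbar\omega_H\,e^{-h/\pi}.
\end{equation}

At finite temperature, Eq.~(\ref{gq}) is infinitely differentiable in $t$ down to $t=0$. The $\phi^3$ term suggested in Ref.~\cite{bahcall} is absent, as Bruun and Nicopoulos showed \cite{bruun}. For the layered system, the coefficient of the exponential in the sum (\ref{gbar}) becomes ${\cal T}_{2l}/l^2-{\cal T}_{2l+2}/(l+1)^2$. This is positive, so the free energy is convex in $t$ and a first order transition is excluded. A continuous transition occurs at
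\begin{equation}
h=2\sum_{l\ge1}\frac{{\cal T}_{2l}}{l}\simeq2\ln\frac{e^\gamma}{2\pi^2T}\qquad(T\ll1).
\end{equation}
Deep in the tail, the root mean square gap $g$ at $T=0$ is therefore $\pi e^{-(1+\gamma)/2}\,T_c(H)\approx1.43\,T_c(H)$.

The crossover also appears in the spectrum probed by tunneling. For the layered system, Eq.~(\ref{dos}) becomes
\begin{equation}
\frac{\rho(E)}{\rho_0}=2\sin(2\pi E)\sum_{l\ge0}e^{-l(l+1)t}\sin[2\pi(2l+1)E].
\end{equation}
This is the full line shape of the zero-bias anomaly predicted in Ref.~\cite{bahcall}. It vanishes as $E^2$ at the Fermi energy, and repeats at every multiple of $\hbar\omega_H/2$. It is not washed out by level mixing. At large $t$ it tends to $2\sin^2(2\pi E)$, which is the distribution of eigenphases in $SU(2)$, the smallest ensemble of symmetry class C \cite{altland}.

These results have several limits. For an exactly circular Fermi surface we have proved the ladder spectrum (\ref{ladder}) and the moments (\ref{wick}), but not the distribution (\ref{law}). For a warped one we have no rate of convergence. We have kept the order parameter in the lowest Landau level lattice form and have omitted impurities. Zeeman splitting shifts the levels of Eq.~(\ref{block}) rigidly by an energy $E_Z$ and multiplies ${\cal T}_p$ by $\cos2\pi pE_Z$; the convexity argument then need not hold. Finally, the calculation is a mean-field one. The energy gained in the crossover is of order $\hbar\omega_H$ per vortex in each layer, so fluctuations need not be small in a single layer, and the results are best applied to bulk materials.

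\end{document}
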